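# A Short Proof of the Equivalence Theorem for Information Design in Multi-stage Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short and self-contained proof of the main theorem of Makris and Renou (2021): the Bayes correlated equilibria of a multi-stage game induce the same outcome distributions as the Bayes-Nash equilibria of its expansions. The proof computes one finite sum in two orders.

## 1. Introduction

This paper gives an elementary proof of the main theorem (Theorem 1) of Makris and Renou (2021), henceforth MR. Fix a multi-stage game, the *base game*. An *expansion* supplies the players with extra private signals, which may depend on everything that has happened so far, including past actions. The theorem says that the equilibrium outcomes of all expansions are already obtained from those in which the signals are action recommendations and the players obey.

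Our contribution is the proof. Fix a terminal history of the base game, *actions included*, and treat it as a parameter. Along that history, chain three random maps. The expansion draws signals, the equilibrium strategies turn signals into recommendations, and deviations turn recommendations into actions. Summing out the signals describes play against a mediator. Summing out the recommendations describes play in the expansion. Every deviation from obedience is therefore a deviation from the original equilibrium. It remains only to write the two partial sums as products of stage-by-stage kernels, and one telescoping lemma does so for both.

The closest paper is MR, which extends the static theorem of Bergemann and Morris (2016). MR build an auxiliary game in which a dummy player observes the history and reports it to a mediator. They then invoke the revelation principle of Forges (1986) and Myerson (1986), so the construction of the recommendations and the proof of obedience are delegated to that principle. Our proof has no auxiliary game and no reports, computes no beliefs, and invokes no outside result. MR also refer to a constructive proof in supplementary material, which we have not seen, and we claim no novelty for the recommendation kernels themselves.

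The ingredients have well-known sources. Letting a mediator simulate the equilibrium is the idea behind revelation principles in general. For multi-stage and extensive-form versions, see Sugaya and Wolitzky (2021), Zhang and Sandholm (2022), and Zhang et al. (2024, Appendix C). Our lemma, which we prove in full, is a form of Kuhn's (1953) theorem. Its proof divides successive realization weights, as in von Stengel (1996). Products of kernels along a fixed input sequence are the causally conditioned distributions of Kramer (1998).

Finally, the nearest in method are de Oliveira (2018) and de Oliveira and Lamba (2025). They compose "adapted" stochastic maps, and the latter obtain a new strategy by composing a strategy with a deviation rule. Their setting has a single decision-maker, whose information does not depend on her actions. We observe that, once the actions are made part of the fixed input, composition also handles several players, controlled states, and signals about past play.

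## 2. An Introductory Example

This section shows what it means to hold the actions fixed. We borrow the base game of MR's first example and give it a different expansion.

***Example 1.*** Player 1 chooses $U$ or $D$. Player 2, who does not see that choice, then chooses $L$ or $R$. The payoffs are:

| | $L$ | $R$ |
|---|---|---|
| $U$ | $2,2$ | $0,1$ |
| $D$ | $3,0$ | $1,1$ |

In the expansion, player 1 first observes a signal equal to $1$, $2$ or $3$, with probabilities $2/5$, $2/5$ and $1/5$. Player 2 observes $\ell$ if player 1's signal and action are $(1,U)$ or $(2,D)$, and observes $r$ otherwise. It is an equilibrium for player 1 to play $U$ exactly after signal $1$, and for player 2 to play $L$ exactly after $\ell$. The outcomes $(U,L)$, $(D,L)$ and $(D,R)$ then have probabilities $2/5$, $2/5$ and $1/5$.

A mediator cannot just copy these frequencies. If it recommended $L$ with probability $2/3$ whenever $D$ is played, player 1 would get $7/3$ from $D$ and would ignore a recommendation to play $U$.

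Instead, fix the action $a_1$ that player 1 takes, draw the signals given $a_1$, and record the pair of actions that the equilibrium strategies *prescribe*. That pair has the following distribution.

| | $(U,L)$ | $(U,R)$ | $(D,L)$ | $(D,R)$ |
|---|---|---|---|---|
| $a_1=U$ | $2/5$ | $0$ | $0$ | $3/5$ |
| $a_1=D$ | $0$ | $2/5$ | $2/5$ | $1/5$ |

In both rows, $U$ is prescribed with probability $2/5$, because a prescription cannot depend on a later action. This is the first-stage recommendation kernel. Dividing each row by its first-stage marginal gives the second-stage kernel. It recommends $L$ with probability $1$ after an obeyed $U$, with probability $2/3$ after an obeyed $D$, and never after disobedience. Both players are now willing to obey, and the outcome distribution is unchanged. $\blacksquare$

## 3. Multi-stage Games and Expansions

The model is that of MR. A finite set $I$ of players interact at stages $t=1,\dots,T$. All sets of states, signals and actions are finite and non-empty. Superscripts denote initial segments, as in $x^t=(x_1,\dots,x_t)$, and omitting the player's index denotes a profile.

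### 3.1 The base game

At stage $t$ of the base game $\Gamma$, Nature draws a state $\omega_t$ and private signals $s_{i,t}$. Each player $i$ then chooses $a_{i,t}\in A_{i,t}$. Player $i$'s new information at stage $t$ is $h_{i,t}=(a_{i,t-1},s_{i,t})$, with $h_{i,1}=s_{i,1}$ and $h_{i,T+1}=a_{i,T}$. In particular, $h_i^t$ records her own past actions $a_i^{t-1}$.

Let $x_t=(h_t,\omega_t)$, with $\omega_{T+1}$ trivial. Nature draws $x_1$ from $p_1$ and $x_{t+1}$ from $p_{t+1}(\cdot\mid a_t,x^t)$, which charges only those $x_{t+1}$ that record $a_t$. An *outcome* is a sequence $x=(x_1,\dots,x_{T+1})$. Whenever $x$ is given, $h_i$ and $a_i$ stand for the private history and the actions of player $i$ recorded in it. We set

$$p(x):=p_1(x_1)\prod_{t=1}^T p_{t+1}(x_{t+1}\mid a_t,x^t).$$

Player $i$'s payoff is $u_i(x)$.

### 3.2 Expansions

An *expansion* $\Gamma_\xi$ is given by finite sets $M_{i,t}$ and probability kernels $\xi_t(m_t\mid x^t,m^{t-1})$. At stage $t$, once $x_t$ is realized, $m_t$ is drawn from $\xi_t$, and player $i$ observes $m_{i,t}$ before acting. A *behavioral strategy* $\sigma_i$ is a sequence of kernels $\sigma_{i,t}(\cdot\mid h_i^t,m_i^t)$ on $A_{i,t}$.

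Dropping the time index from a kernel denotes the product over stages:

$$\xi(m\mid x):=\prod_{t=1}^T\xi_t(m_t\mid x^t,m^{t-1}),\qquad \sigma_i(\hat a_i\mid h_i,m_i):=\prod_{t=1}^T\sigma_{i,t}(\hat a_{i,t}\mid h_i^t,m_i^t).$$

The second product is defined for *every* action sequence $\hat a_i$, whether or not it is the one recorded in $h_i$. Multiplying the probabilities of the successive moves gives the distribution of the outcome:

$$\mathbb P_{\xi,\sigma}(x)=p(x)\sum_m \xi(m\mid x)\prod_{i\in I}\sigma_i(a_i\mid h_i,m_i).\tag{1}$$

We take all kernels to be defined on full Cartesian products, whereas MR define some of them only at feasible histories. The extension is arbitrary and harmless, since any term of (1) that involves an infeasible history has $p(x)\xi(m\mid x)=0$.

## 4. The Equivalence Theorem

We first recall the two solution concepts.

***Bayes-Nash equilibrium.*** Let $U_i(\xi,\sigma):=\sum_x u_i(x)\mathbb P_{\xi,\sigma}(x)$. The profile $\sigma$ is a Bayes-Nash equilibrium of $\Gamma_\xi$ if $U_i(\xi,\sigma)\ge U_i(\xi,(\sigma_i',\sigma_{-i}))$ for every $i$ and every behavioral strategy $\sigma_i'$. The outcome distributions of these equilibria form the set $\mathcal{BNE}(\Gamma_\xi)$.

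***Bayes correlated equilibrium.*** A mediator draws recommendations $\hat a_t\in A_t$ from kernels $\mu_t(\hat a_t\mid x^t,\hat a^{t-1})$ and privately tells $\hat a_{i,t}$ to player $i$. She responds with a strategy $\tau_{i,t}(a_{i,t}\mid h_i^t,\hat a_i^t)$. This mediated game is the expansion $\Gamma_\mu$ with $M_{i,t}=A_{i,t}$, so the notation above and formula (1) apply to it. The *obedient* strategy $\tau_i^*$ plays $\hat a_{i,t}$ at each stage $t$. The kernels $\mu$ are a Bayes correlated equilibrium if $U_i(\mu,\tau^*)\ge U_i(\mu,(\tau_i,\tau_{-i}^*))$ for every $i$ and every $\tau_i$. The corresponding distributions $\mathbb P_{\mu,\tau^*}$ form the set $\mathcal{BCE}(\Gamma)$.

**Theorem 1 (Makris and Renou).** *For every base game $\Gamma$,*

$$\mathcal{BCE}(\Gamma)=\bigcup_{\Gamma_\xi\text{ an expansion of }\Gamma}\mathcal{BNE}(\Gamma_\xi).$$

The complete proof is in the Appendix. Given $(\xi,\sigma)$, we would like the mediator to draw the signals $m$ in secret and to recommend what $\sigma$ prescribes. We would also like a player in the expansion to imitate a deviation $\tau_i$ by drawing her own recommendations $\hat a_i$ from $\sigma_i$ and feeding them to $\tau_i$. The definitions allow neither procedure as it stands: $\mu_t$ cannot depend on past secret signals, and a behavioral strategy cannot depend on past private draws.

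These two obstacles have the same form, and Lemma 1 removes both. We obtain kernels $\mu$ such that, for every profile $\tau$, there is a profile $\sigma'$ with

$$\mathbb P_{\mu,\tau}=\mathbb P_{\xi,\sigma'},\qquad\text{and }\sigma_i'=\sigma_i\text{ whenever }\tau_i=\tau_i^*.\tag{2}$$

So obedience reproduces the outcome of $\sigma$, and any unilateral deviation from obedience reproduces the outcome of a unilateral deviation from $\sigma$.

## 5. Applications

This section records two extensions that the proof delivers with no further construction. In both, the inclusion $\subseteq$ holds by definition, so only $\supseteq$ needs an argument.

### 5.1 Approximate equilibria and general preferences

The proof of (2) uses neither the payoffs nor the optimality of $\sigma$. Let each player evaluate outcome distributions by an arbitrary real function $V_i$, and call a profile an equilibrium if no behavioral deviation raises $V_i$ by more than a given $\varepsilon\ge0$. Since (2) is an equality of distributions, each gain available by disobeying $\mu$ is also available by deviating from $\sigma$. Theorem 1 therefore holds for this notion, with the same $\varepsilon$ on both sides.

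### 5.2 Infinite horizon

Let $T=\infty$, keep the sets finite at each stage, and let payoffs be bounded and measurable for the product $\sigma$-algebra. Lemma 1 builds the stage-$t$ kernel from the first $t$ stages alone, so the Appendix defines $\mu_t$ and $\sigma'_{i,t}$ for all $t$ at once. Truncated at stage $t$, formula (1) gives the probability of the initial segment $x^{t+1}$, and Step 3 of the proof shows that $\mathbb P_{\mu,\tau}$ and $\mathbb P_{\xi,\sigma'}$ agree on it. Probability measures that agree on all initial segments are equal. Hence (2) holds, and so does Theorem 1.

## 6. Conclusion

The equivalence between Bayes correlated equilibria and equilibria of expansions follows from one telescoping product and one exchange of finite sums. The argument concerns outcome distributions and does not track beliefs off the equilibrium path. We therefore make no claim about MR's further results on perfect Bayesian refinements (their Theorems 2 and 3).

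## Appendix

### A. Proof of Theorem 1

The lemma sums a hidden sequence $y$ out of a process with input $z$ and output $w$. All variables range over finite non-empty sets.

**Lemma 1.** *Given probability kernels $\alpha_t(y_t\mid z^t,y^{t-1})$ and $\beta_t(w_t\mid z^t,y^t)$ for $t=1,\dots,T$, there are probability kernels $\gamma_t(w_t\mid z^t,w^{t-1})$ such that, for all $z$ and $w$,*

$$\prod_{t=1}^T\gamma_t(w_t\mid z^t,w^{t-1})=\sum_{y}\prod_{t=1}^T\alpha_t(y_t\mid z^t,y^{t-1})\,\beta_t(w_t\mid z^t,y^t).$$

*Proof.* Let $q_t(w^t\mid z^t)$ be the right-hand side with $t$ in place of $T$, and let $q_0=1$. Summing over $w_t$ and then over $y_t$ gives

$$\sum_{w_t}q_t(w^t\mid z^t)=q_{t-1}(w^{t-1}\mid z^{t-1}).$$

So $\gamma_t:=q_t/q_{t-1}$ is a probability distribution over $w_t$ wherever $q_{t-1}>0$. Elsewhere $q_t=0$, and we take $\gamma_t$ uniform. In both cases $q_t=q_{t-1}\gamma_t$, whence $q_T=\prod_t\gamma_t$. $\blacksquare$

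$(\supseteq)$ Let $\sigma$ be a Bayes-Nash equilibrium of an expansion $\Gamma_\xi$.

*Step 1: the mediator.* Apply Lemma 1 with $z_t=x_t$, $y_t=m_t$, $w_t=\hat a_t$, $\alpha_t=\xi_t$ and $\beta_t=\prod_i\sigma_{i,t}$. It yields recommendation kernels $\mu_t(\hat a_t\mid x^t,\hat a^{t-1})$ such that, for all $x$ and $\hat a$,

$$\mu(\hat a\mid x)=\sum_m\xi(m\mid x)\prod_i\sigma_i(\hat a_i\mid h_i,m_i).\tag{3}$$

*Step 2: the players.* Let $\tau$ be any strategy profile of $\Gamma_\mu$. For each $i$, apply Lemma 1 with $z_t=(h_{i,t},m_{i,t})$, $y_t=\hat a_{i,t}$, $w_t\in A_{i,t}$, $\alpha_t=\sigma_{i,t}$ and $\beta_t=\tau_{i,t}$. Since $h_i^t$ records $a_i^{t-1}$, the kernels

$$\sigma'_{i,t}(\cdot\mid h_i^t,m_i^t):=\gamma_t(\cdot\mid h_i^t,m_i^t,a_i^{t-1})$$

form a behavioral strategy of $\Gamma_\xi$. For all $h_i$ and $m_i$, with $a_i$ the actions recorded in $h_i$, it satisfies

$$\sigma_i'(a_i\mid h_i,m_i)=\sum_{\hat a_i}\sigma_i(\hat a_i\mid h_i,m_i)\,\tau_i(a_i\mid h_i,\hat a_i).\tag{4}$$

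If $\tau_i=\tau_i^*$, only the term $\hat a_i=a_i$ survives. Then $\sigma_i$ itself satisfies (4), and we take $\sigma'_i=\sigma_i$.

*Step 3: exchanging the sums.* For every outcome $x$,

$$\begin{aligned}
\mathbb P_{\mu,\tau}(x)&=p(x)\sum_{\hat a}\sum_m\xi(m\mid x)\prod_i\sigma_i(\hat a_i\mid h_i,m_i)\,\tau_i(a_i\mid h_i,\hat a_i)&&\text{by (1) and (3)}\\
&=p(x)\sum_m\xi(m\mid x)\prod_i\sum_{\hat a_i}\sigma_i(\hat a_i\mid h_i,m_i)\,\tau_i(a_i\mid h_i,\hat a_i)\\
&=\mathbb P_{\xi,\sigma'}(x)&&\text{by (4) and (1).}
\end{aligned}$$

This is (2). Taking $\tau=\tau^*$ gives $\mathbb P_{\mu,\tau^*}=\mathbb P_{\xi,\sigma}$. Taking $\tau=(\tau_i,\tau^*_{-i})$ gives

$$U_i(\mu,(\tau_i,\tau_{-i}^*))=U_i(\xi,(\sigma_i',\sigma_{-i}))\le U_i(\xi,\sigma)=U_i(\mu,\tau^*).$$

Hence $\mu$ is a Bayes correlated equilibrium, and $\mathbb P_{\xi,\sigma}\in\mathcal{BCE}(\Gamma)$.

$(\subseteq)$ If $\mu$ is a Bayes correlated equilibrium, then by definition $\tau^*$ is a Bayes-Nash equilibrium of the expansion $\Gamma_\mu$. Hence $\mathbb P_{\mu,\tau^*}\in\mathcal{BNE}(\Gamma_\mu)$. $\blacksquare$
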